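\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\peak}{\mathrm{peak}}

\begin{document}
\title{Capacity Regions of Dense Wireless Networks Without Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ nodes placed arbitrarily on a unit square, with at least inverse-polynomial separation. The channel phases are drawn at random once and never change, so ergodic interference alignment is unavailable. For path-loss exponents above two, we show that every unicast or multicast traffic pattern is achievable if each node sends and receives at most $c\log n$ bits per channel use and the total delivered rate is at most $cn\log\log n/\log n$. The first condition matches the cut-set bound. This determines capacity to within a constant factor for all traffic with up to $n\log\log n/\log^2n$ destination nodes, and to within a factor $o(\log^2 n)$ for all other traffic. Earlier results for fixed phases lose a factor of about $\exp(\sqrt{\log n})$. Our codes have block length polynomial in $n$. They use a cooperation hierarchy that has negligible overhead and operates all its levels concurrently.
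\end{abstract}

\section{Introduction}

Interference alignment gives every node of a dense wireless network a constant rate \cite{niesen}. It does so by waiting for the channel to take complementary values. This paper asks what can be achieved when the channel never changes.

\subsection{Related Work}

Gupta and Kumar \cite{gk} showed that multi-hop communication supports a per-node rate of about $n^{-1/2}$. The hierarchical cooperation scheme of \"Ozg\"ur, L\'ev\^eque, and Tse \cite{olt} raises this to $n^{-\varepsilon}$ for every $\varepsilon>0$. Each level of that hierarchy loses a constant factor, and the best choice of depth yields $\exp(-\Theta(\sqrt{\log n}))$ \cite{gxs}. Hong and Caire \cite{hc} optimized the quantization and the spatial reuse within this architecture.

Niesen, Gupta, and Shah \cite{ngs} treated arbitrary placements with a separation constraint, and they allowed the phases to be constant in time. Their loss factor is $\exp(O(\log^{1/2+\delta}n))$ for any $\delta>0$. General traffic on random placements is studied in \cite{ngs2}. To our knowledge, every published inner bound for constant random phases that comes close to linear throughput has a loss of this type.

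Niesen \cite{niesen} used ergodic interference alignment \cite{cj,nazer} to approximate the unicast and multicast capacity regions of every dense network within a factor $O(\log n)$. That result needs time-varying phases, and its coding delay grows like $\exp(n^2)$. Reducing the delay is posed there as an open problem. Krishnasamy, Niesen, and Gupta \cite{kng} later studied alignment over a constant channel without relaying, and obtained a sum rate that is roughly logarithmic in the number of users.

\subsection{Summary of Results}

We consider the model of \cite{niesen} with constant phases. For path-loss exponent $\alpha>2$, we show that the single-node cut-set bounds are achievable up to a constant factor, subject to one further constraint: the total rate is at most of order $n\log\log n/\log n$. There are three consequences.

First, the capacity region is determined within a constant factor in every direction in which the total constraint is slack. In these directions we close the $O(\log n)$ gap of \cite{niesen} without using fading.

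Second, when all nodes are active, the per-node rate is $\Omega(\log\log n/\log n)$ for every placement. The loss of hierarchical cooperation thus drops from about $\exp(\sqrt{\log n})$ to less than $\log n$.

Third, these rates are achieved with polynomial block length.

We do not determine the order of the throughput when all nodes are active. It lies between $n\log\log n/\log n$ and $n\log n$. In particular, we do not recover the exactly linear throughput that \cite{niesen} obtains with fading.

\subsection{Organization}

Section~\ref{sec:model} defines the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:schemes} explains the schemes and credits the techniques they build on. The proofs are in Section~\ref{sec:proofs}, followed by a discussion and conclusions.

\section{Network Model and Notation}\label{sec:model}

Let $V\subset[0,1]^2$ be a set of $n$ nodes whose pairwise distances satisfy $r_{u,v}\ge n^{-\kappa}$ for a constant $\kappa\ge1/2$. Uniformly random placements satisfy this with $\kappa=3/2$ with high probability. Node $v$ receives
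\[
y_v[t]=\sum_{u\ne v}h_{u,v}x_u[t]+z_v[t],\qquad h_{u,v}=r_{u,v}^{-\alpha/2}e^{\sqrt{-1}\,\theta_{u,v}} .
\]
Here $\alpha\ge2$, the noise variables are independent $\mathcal{CN}(0,1)$, and every node has average power at most one. The phases $\theta_{u,v}$ are independent and uniform over the ordered pairs. They are known to all nodes and \emph{do not depend on time}. This is the slow-fading model of \cite{ngs}.

A traffic matrix $\lambda$ assigns a rate $\lambda_{u,W}\ge0$ to each source $u$ and destination set $W\subset V$. Unicast traffic is the case $|W|=1$. A code of block length $t$ for $\lambda$ carries independent uniform messages of $\lfloor t\lambda_{u,W}\rfloor$ bits. The capacity region $\Lambda(n)$ is the closure of the set of $\lambda$ for which the error probability can be made to vanish. It depends on the realization of the phases. Define
\[
\out_u(\lambda)=\sum_{W:\,W\setminus\{u\}\ne\emptyset}\lambda_{u,W},\qquad
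\inn_w(\lambda)=\sum_{u\ne w}\sum_{W\ni w}\lambda_{u,W},
\]
\[
\peak(\lambda)=\max_v\max\{\out_v(\lambda),\inn_v(\lambda)\},\qquad
\tot(\lambda)=\sum_w\inn_w(\lambda).
\]
Note that $\sum_u\out_u(\lambda)\le\tot(\lambda)\le n\,\peak(\lambda)$. The approximating region of \cite{niesen} is $\{\lambda:\peak(\lambda)\le1\}$.

Logarithms are to base two. The symbols $c$ and $C$ denote positive constants that depend only on $\alpha$ and $\kappa$ and may change between occurrences. Subscripted constants keep their values. We write $\|\cdot\|$ for the spectral or Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm.

\section{Main Results}\label{sec:main}

Set
\[
T(n)=\begin{cases}n\log\log n/\log n,&\alpha>2,\\ n/\log^3n,&\alpha=2.\end{cases}
\]

\subsection{All-to-All Traffic}

The first theorem concerns the case in which every node has a message for every other node.

\begin{theorem}\label{thm:all}
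For all $\alpha\ge2$ and $\kappa$ there are $c>0$ and $n_0$ such that, for every placement of $n\ge n_0$ nodes, the following holds with probability at least $1-n^{-2}$ over the phases. For every $t\ge n^{13}$, a code of block length $t$ delivers $\lfloor c\,tT(n)/n^2\rfloor$ bits between every ordered pair of nodes, with error probability at most $\exp(-t^{1/3})$.
\end{theorem}

\subsection{Unicast and Multicast Traffic}

Define
\[
\hat\Lambda(n)=\{\lambda:\ \peak(\lambda)\le\log n,\ \ \tot(\lambda)\le T(n)\}.
\]

\begin{theorem}\label{thm:region}
For all $\alpha\ge2$ and $\kappa$ there are $c,C>0$ and $n_0$ such that, for every placement of $n\ge n_0$ nodes, with probability at least $1-1/n$ over the phases,
\[
c\,\hat\Lambda(n)\ \subset\ \Lambda(n)\ \subset\ \{\lambda:\peak(\lambda)\le C\log n\}.
\]
For every $t\ge n^{15}$, each point of the inner bound is achieved with block length $t$ and error probability at most $\exp(-t^{1/4})$.
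\end{theorem}

One set of phase realizations works for all traffic matrices. For $\rho^\star_\lambda=\max\{\rho:\rho\lambda\in\Lambda(n)\}$, the theorem gives
\begin{equation}\label{eq:rho}
c\min\Big\{\frac{\log n}{\peak(\lambda)},\frac{T(n)}{\tot(\lambda)}\Big\}\le\rho^\star_\lambda\le\frac{C\log n}{\peak(\lambda)} .
\end{equation}
The two sides agree up to a constant whenever $\tot(\lambda)/\peak(\lambda)\le T(n)/\log n$. For $\alpha>2$, their ratio is always $O(\log^2n/\log\log n)$.

\subsection{Examples}

In the following examples, $\alpha>2$.

\begin{example}(\emph{Many active users})
Suppose at most $n\log\log n/\log^2n$ nodes are destinations. Then $\rho^\star_\lambda=\Theta(\log n/\peak(\lambda))$, whatever the sources, the multicast groups, and the rates. In particular, that many disjoint pairs can each communicate at rate $\Theta(\log n)$. This is the order that a single pair could achieve with the whole network as helpers.
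\end{example}

\begin{example}(\emph{Permutation traffic})
If each node is a source once and a destination once, then $c\log\log n/\log n\le\rho^\star_\lambda\le C\log n$.
\end{example}

\begin{example}(\emph{Independently chosen destinations})
Let each node choose a destination uniformly at random. Then $\tot(\lambda)=n$, and $\peak(\lambda)=\Theta(\log n/\log\log n)$ with high probability. Hence $c\log\log n/\log n\le\rho^\star_\lambda\le C\log\log n$. These are the same orders as in \cite[Example~2]{niesen}, now obtained without fading and with polynomial delay.
\end{example}

\section{Communication Schemes}\label{sec:schemes}

\subsection{Cells and Links}

Let $L=\lceil\kappa\log n\rceil+2$. For $0\le k\le L$, partition the unit square into dyadic \emph{cells} of side $\ell_k=2^{-k}$. We write $|Q|$ for the number of nodes in a cell $Q$. Two cells of the same level \emph{touch} if their closures meet. In particular, a cell touches itself.

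A \emph{link} of level $k$ is an ordered pair $e=(A,B)$ of nonempty level-$k$ cells that do not touch but whose parents touch. These are the interaction lists of the fast multipole method \cite{gr}. They have the following properties.
\begin{itemize}
\item Links have level at least two. Each cell is the first member of at most $27$ links and the second member of at most $27$.
\item If $u\in A$ and $v\in B$, then $\ell_k\le r_{u,v}\le6\ell_k$.
\item Every ordered pair of distinct nodes lies in $A\times B$ for exactly one link. Indeed, their cells touch at level $0$ and do not touch at level $L$, and the link occurs at the first level at which they do not touch.
\end{itemize}

\subsection{Communication Scheme for All-to-All Traffic}

A link $(A,B)$ serves the destinations $w\in B$ one at a time. All nodes of $A$ simultaneously send their bits for $w$. Each node of $B$ quantizes what it hears and computes a hash of the result. The hashes must reach $w$, which creates all-to-all traffic inside $B$. This traffic is carried by links of finer levels.

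This recursion is the network multiple-access scheme of \"Ozg\"ur and L\'ev\^eque \cite{ol}. The relaying step is quantize-map-and-forward \cite{adt,nnc}, which was used for hierarchical cooperation in \cite{hc}. Two features allow us to run the recursion through all $L$ levels.

First, the load barely grows from one level to the next. We quantize far above the level of noise and interference, an idea used for relay networks in \cite{koe}. The hashes are then only slightly longer in total than the messages they convey. This remains true when $|A|$ and $|B|$ are very different, so no regularity of the placement is needed.

Second, all levels operate concurrently. Keeping the overhead small requires a guard distance of $R\gg1$ cell widths between simultaneous links of one level. Time sharing among the levels would then cost a factor $LR^2$. We instead let much shorter links operate inside the guard zones, at a cost of only $O(L+R^2)$. Length-dependent powers and conflict graphs of this kind come from the literature on scheduling single-antenna links \cite{hall,ht}.

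\subsection{Communication Scheme for General Traffic}

As in \cite{niesen,vb}, the bits of all messages are spread over the $n$ nodes, which we call \emph{processors} in this role. Sources reach a processor through a large array of nodes acting as receive antennas. The processor reaches the destinations through an array acting as transmit antennas, as in the two phases of \cite{ngs}.

Only one array is active at a time. The array gain therefore gives each of about $T(n)/\log n$ simultaneous streams a rate of order $\log n$. Theorem~\ref{thm:all} carries the quantized samples between the antennas and the processors.

\section{Proofs}\label{sec:proofs}

Throughout, $n$ is sufficiently large. Besides the Chernoff and Hoeffding bounds, we use two standard facts \cite[Theorems 4.4.5 and 2.8.1]{ver}.
\begin{itemize}
\item A $b\times a$ complex matrix with independent centered entries of modulus at most one has norm at most $C(\sqrt a+\sqrt b+z)$, except with probability $4e^{-z^2}$.
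\item (Bernstein's inequality.) A sum of $N$ independent centered variables with bounded subexponential norms exceeds $z$ in modulus with probability at most $2\exp(-c\min\{z^2/N,z\})$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:all}}

For a link $e=(A,B)$ of level $k$, write $a=|A|$, $b=|B|$, $m=\min\{a,b\}$, and $\bar m=\max\{a,b\}$. Let $H_e$ be its $b\times a$ channel matrix. The squared moduli of the entries lie in $[c_0\ell_k^{-\alpha},\ell_k^{-\alpha}]$, where $c_0=6^{-\alpha}$. Define the \emph{weight}
\[
K_e=\lceil\ell_k^\alpha\|H_e\|^2/\bar m\rceil .
\]
Since $\|H_e\|^2\le ab\,\ell_k^{-\alpha}$, we have $1\le K_e\le m$.

We need two properties of the phases. First, the norm bound above gives $\mathbb Ee^{cK_e}\le C$. Distinct links involve disjoint sets of phases, so the weights are independent. By the Chernoff bound, any fixed family $\mathcal F$ of links satisfies
\begin{equation}\label{eq:weights}
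\sum_{e\in\mathcal F}K_e\le C(|\mathcal F|+L)
\end{equation}
except with probability $n^{-5}$. We apply this to one family for each of the at most $n^2$ links.

Second, for every cell $B$ and all distinct nodes $u,u'\notin B$,
\begin{equation}\label{eq:incoh}
\Big|\sum_{v\in B}\overline{h_{u,v}}\,h_{u',v}\Big|^2\le C_1L\sum_{v\in B}|h_{u,v}|^2|h_{u',v}|^2 .
\end{equation}
By Hoeffding's inequality, each of these at most $n^4$ conditions fails with probability at most $4e^{-C_1L/4}$. This is at most $4n^{-7}$ for a suitable $C_1$. We now fix phases for which all these conditions hold.

\subsubsection{Scheduling}
Time is divided into frames of $M$ slots, and link $e$ is active in $K_e$ slots of every frame. Put
\[
\beta=1+\alpha/2,\qquad \Gamma=M/6,\qquad q_k=\Gamma\ell_k^{\beta-\alpha}.
\]
When a link of level $k$ is active, each node of $A$ transmits with power $\Gamma\ell_k^\beta/a$. The power it delivers to a node of $B$, summed over $A$, is then of order $q_k$.

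\begin{lemma}\label{lem:schedule}
Fix a constant $\zeta\in(0,1)$. There are a schedule and numbers $s\ge1$ and $\varepsilon>0$ with the following properties, where the constants may depend on $\zeta$.
\begin{enumerate}
\item Links that share a slot have no node in common.
\item Each receiving node of an active level-$k$ link gets total power at most $\varepsilon q_k$ from the other active links.
\item $Ls\varepsilon\le\zeta$ and $s\sum_kq_k^{-1}\le\zeta$.
\item $M\le CL^3$ and $\log(1+s)/M\ge c\,T(n)/n$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The distance between two links is the distance between their node sets.

Suppose first that $\alpha>2$. Let $R=\sqrt L$ and $\gamma=(\alpha-2)/(4\alpha)$. Links of levels $k$ and $k'$ \emph{conflict} if their distance is less than
\[
\varrho=R\,2^{-\gamma|k-k'|}\max\{\ell_k,\ell_{k'}\}.
\]
A level-$k$ link $e$ conflicts with at most $C(1+R^24^{-\gamma i})$ links of level $k-i$. It therefore conflicts with at most $C(L+R^2)=O(L)$ links of level at most $k$, counting $e$ itself. By \eqref{eq:weights}, their weights sum to at most $M$, for a suitable $M=\Theta(L)$.

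Process the links from coarse to fine. Give each link $K_e$ slots that no previously processed conflicting link uses. The bound on the weights shows that enough slots are always available.

Now consider a receiving node $v$ of an active level-$k$ link. The other active links of level $k'$ are at distance at least $\varrho$ from $v$, and at distance at least $R\ell_{k'}$ from each other. At most $C(1+(2^j\varrho/(R\ell_{k'}))^2)$ of them have their nearest transmitter at a distance in $[2^j\varrho,2^{j+1}\varrho)$ from $v$. Summing over $j\ge0$, their interference is at most
\begin{equation}\label{eq:interf}
C\Gamma\ell_{k'}^\beta\big(\varrho^{-\alpha}+\varrho^{2-\alpha}(R\ell_{k'})^{-2}\big).
\end{equation}
If $k'=k-i$, the first term dominates and \eqref{eq:interf} is at most $Cq_kR^{-\alpha}2^{-i(\alpha-\beta-\gamma\alpha)}$. If $k'=k+i$, the second term dominates and \eqref{eq:interf} is at most $Cq_kR^{-\alpha}2^{-i(\beta-2-\gamma(\alpha-2))}$. In both cases the coefficient of $-i$ in the exponent is at least $(\alpha-2)/4$. Summing over $i$ gives $\varepsilon=CL^{-\alpha/2}$.

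Take $s=L^\eta$ with $\eta=\min\{1/2,(\alpha-2)/4\}$. Then $Ls\varepsilon\to0$ and $s\sum_kq_k^{-1}\le Cs/\Gamma\to0$. Also $\log(1+s)/M\ge c\log L/L$.

Suppose now that $\alpha=2$, so that $q_k=\Gamma$. Give each level its own slots. Two links of level $k$ conflict if their distance is less than $R\ell_k$, where $R=C_2L$. By \eqref{eq:weights}, the greedy procedure needs $O(R^2)$ slots per level, so we can take $M=\Theta(L^3)$. In the interference sum, each of at most $L+1$ annuli contributes at most $C\Gamma R^{-2}$. Thus $\varepsilon=CL/R^2$. The claims follow with $s=1$ and $C_2$ large.
\end{IEEEproof}

We take $\zeta$ to be a sufficiently small constant depending on $\alpha$.

\subsubsection{The information carried by a link}
Fix a link $e$ of level $k$, and write $q=q_k$ and $G=(\Gamma\ell_k^\beta/a)^{1/2}H_e$. The receivers will quantize with distortion
\[
D=\frac{qK_e\bar m}{as}.
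\]
We then have
\begin{equation}\label{eq:G}
c_0q/a\le|G_{v,u}|^2\le q/a,\qquad \|G\|^2\le sD,\qquad D\ge q/s\ge1 .
\end{equation}

At any instant, the other links send independent Gaussian symbols. Let $\Sigma$ be the covariance matrix of the interference they cause on $B$. Lemma~\ref{lem:schedule} gives $\Sigma_{v,v}\le\varepsilon q$. Multiply \eqref{eq:incoh} by the power of $u'$ and sum over the interferers $u'$. This shows that every column $g$ of $G$ satisfies
\begin{equation}\label{eq:column}
g^*\Sigma g\le C_1L\varepsilon q\|g\|^2 .
\end{equation}

For $S\subset A$ and $U\subset B$, write $\sigma=|S|/a$ and $\psi=|U|/b$. Let $G_{U,S}$ and $\Sigma_U$ denote the corresponding submatrices.

\begin{lemma}\label{lem:info}
If $\sigma+\psi>1$, then $F=G_{U,S}$ and $\Omega=(D+1)I+\Sigma_U$ satisfy
\[
\log\det(I+F^*\Omega^{-1}F)\ge\frac{c_0m}{3K_e}\,\sigma\psi\log(1+s).
\]
\end{lemma}

\begin{IEEEproof}
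By \eqref{eq:G}, $\|F\|_F^2\ge c_0qb\sigma\psi$. We first show that
\begin{equation}\label{eq:trace}
\tr(F^*\Sigma_UF)\le D\|F\|_F^2 .
\end{equation}

If $\sigma\ge1/2$, the left side is at most $\|G\|^2\tr\Sigma_U\le sD\psi b\varepsilon q$. Its ratio to the right side is at most $2s\varepsilon/c_0\le1$.

If $\sigma<1/2$, then $\psi>1/2$ and $1-\psi<\sigma$. Pad $F$ with zero rows and write it as $G_{B,S}-F'$, where $F'$ is supported on the rows $B\setminus U$. By \eqref{eq:column} and $q\le sD$,
\begin{align*}
\tr(F^*\Sigma_UF)&\le2\tr(G_{B,S}^*\Sigma G_{B,S})+2\|G\|^2\tr\Sigma_{B\setminus U}\\
&\le2C_1L\varepsilon q\cdot qb\sigma+2sD(1-\psi)b\varepsilon q\\
&\le2(C_1L+1)s\varepsilon\,Dqb\sigma .
\end{align*}
The ratio to the right side of \eqref{eq:trace} is at most $4(C_1L+1)s\varepsilon/c_0\le1$. This proves \eqref{eq:trace}.

The Cauchy--Schwarz inequality, together with \eqref{eq:trace} and $D\ge1$, now gives
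\[
\tr(F^*\Omega^{-1}F)\ge\frac{\|F\|_F^4}{\tr(F^*\Omega F)}\ge\frac{\|F\|_F^2}{3D}\ge\frac{c_0ms}{3K_e}\,\sigma\psi ,
\]
where we used $ab=m\bar m$. The eigenvalues of $F^*\Omega^{-1}F$ lie in $[0,s]$, and on this interval $\log(1+z)\ge(z/s)\log(1+s)$.
\end{IEEEproof}

\subsubsection{Coding over a link}
Let each slot consist of $N\ge n^{12}$ channel uses. In each of its slots, link $e$ devotes $\lfloor N/b\rfloor$ uses to each destination $w\in B$. Thus each destination has a \emph{subblock} of $N_e=K_e\lfloor N/b\rfloor$ uses per frame. Set
\[
\mu=\frac{c_0N\log(1+s)}{12},\qquad \Delta=N^{3/4},\qquad \delta_e=\log\Big(1+\frac{1+\varepsilon q}{D}\Big).
\]

\begin{lemma}\label{lem:code}
Let $f$ and $f'$ be integers with $0\le f\le\mu/\bar m$ and $f'\ge af/b+N_e\delta_e+\Delta$. There is a random code with independent Gaussian codewords with the following property. In one subblock, each node of $A$ sends $f$ bits, and each node of $B$ maps its observation to $f'$ bits. From these $b$ strings, all $a$ messages can be recovered with error probability at most $\exp(-N^{2/5})$.
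\end{lemma}

\begin{IEEEproof}
Each node $u\in A$ has $2^f$ codewords with independent $\mathcal{CN}(0,1)$ entries, scaled to its transmit power. For a tuple $\xi$ of messages, let $X(\xi)$ be the matrix of unscaled codewords.

\emph{Quantization.} We use the Poisson functional representation \cite{le,la}. Each $v\in B$ has an independent Poisson process of points $(\hat y,\tau,j)$ in $\mathbb C^{N_e}\times(0,\infty)\times\{0,1\}^{f'}$. Its intensity is Lebesgue measure in $(\hat y,\tau)$ times the uniform distribution in $j$. Let $p$ be the density of $\mathcal{CN}(0,DI)$. On observing $Y_v$, node $v$ selects the point that minimizes $\tau/p(\hat y-Y_v)$ and reports its mark $j$. Let $\hat Y_v$ be the first coordinate of this point.

By the mapping theorem for Poisson processes, $\hat Y_v-Y_v$ has density $p$, and the minimum value $E_v$ is standard exponential. These variables are independent of each other and of the channel inputs and outputs. Given the selected point, the remaining points form a Poisson process whose intensity is at most the original one.

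\emph{Decoding.} Consider $S$ and $U$ with $\sigma+\psi>1$. Let $\imath_{S,U}$ be the logarithm of the ratio of two Gaussian densities of the quantized outputs on $U$. The numerator is conditional on all codewords, and the denominator on the codewords outside $S$. By Lemma~\ref{lem:info} and $\lfloor N/b\rfloor\ge N/(2b)$, its mean satisfies
\begin{equation}\label{eq:I}
I_{S,U}\ge2\mu\,\frac mb\,\sigma\psi\ge cN/n^2 .
\end{equation}

A \emph{candidate} consists of a tuple $\xi$ and, for each $v\in B$, a point $(\hat y_v,\tau_v,j_v)$ of its process with the reported mark. The decoder outputs the tuple of any candidate that passes the following tests.
\begin{enumerate}
\item[(i)] $\tau_v\le(\pi eD)^{-N_e}2^{\Delta/4}$ for all $v$.
\item[(ii)] $\|\hat y_v-(GX(\xi))_v\|^2\le(D+1+\varepsilon q)(N_e+\Delta/8)$ for all $v$.
\item[(iii)] $\imath_{S,U}\ge\frac34I_{S,U}$ whenever $\sigma+\psi>1$.
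\end{enumerate}

\emph{The true candidate passes.} We have $\tau_v=E_v(\pi D)^{-N_e}\exp(-\|\hat Y_v-Y_v\|^2/D)$. The residual in (ii) has independent Gaussian entries of variance at most $D+1+\varepsilon q$. Since $N_e\le MN$, Bernstein's inequality shows that each instance of (i) or (ii) fails with probability at most $C\exp(-c\sqrt N/M)$.

The variable $\imath_{S,U}-I_{S,U}$ is $\log e$ times the difference of two sums, each of $N_e|U|$ independent standard exponentials. By \eqref{eq:I} and Bernstein's inequality applied to each sum, an instance of (iii) fails with probability at most $C\exp(-cN/(n^5M))$.

\emph{No wrong candidate passes.} For a given $\xi$, test (ii) confines $\hat y_v$ to a ball of volume at most $(\pi e(D+1+\varepsilon q))^{N_e}2^{\Delta/4}$. Condition on the codebooks, the channel outputs, and the selected points. The expected number of unselected points at $v$ that have the reported mark and pass (i) and (ii) is then at most
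\[
2^{-f'+N_e\delta_e+\Delta/2}\le2^{-af/b-\Delta/2}.
\]
These counts are conditionally independent across $v$.

For a wrong candidate, let $S\ne\emptyset$ be the set of its wrong messages. Let $U$ be the set of nodes at which it uses the selected point. If $\sigma+\psi\le1$, then $U\ne B$, and the expected number of passing candidates of this type is at most
\[
2^{(\sigma+\psi-1)af-(b-|U|)\Delta/2}\le2^{-\Delta/2}.
\]

If $\sigma+\psi>1$, we also use (iii). The wrong codewords are independent of the true codewords and of the selected points. Hence $2^{\imath_{S,U}}$ has mean one, and (iii) holds with probability at most $2^{-3I_{S,U}/4}$. Since $\sigma+\psi-1\le\sigma\psi$ and $af\le\mu m/b$, \eqref{eq:I} gives $(\sigma+\psi-1)af\le I_{S,U}/2$. The expected number of passing candidates is therefore at most $2^{-I_{S,U}/4}$.

There are at most $2^n$ pairs $(S,U)$, and $n\le N^{1/12}$. The union bound completes the proof.
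\end{IEEEproof}

\subsubsection{The loads}
For each cell $Q$ we define an integer $\omega_Q$. It is the number of bits that every node of $Q$ must deliver to every node of $Q$ in one \emph{batch}. For the unit square these are message bits, and we set $\omega_Q=\lfloor\mu/(2n)\rfloor$. For smaller cells they are hash bits. Proceeding from coarse to fine levels, define
\[
f_e=\sum_{Q\supset A\cup B}\omega_Q,\qquad
f'_e=\lceil af_e/b+N_e\delta_e+\Delta\rceil,\qquad
\omega_B=\sum_{A:\,(A,B)\text{ is a link}}f'_{(A,B)} .
\]
Thus $f_e$ counts all the bits that a node of $A$ owes to a node of $B$. We must verify that $f_e\le\mu/\bar m$ for every link.

Fix a destination $w$, and let $Q_k$ be its level-$k$ cell. Let $\mathcal N_k$ be the union of the level-$k$ cells that touch $Q_k$. The number of bits still owed to $w$ after level $k$ is
\[
\mu_k=\sum_{j\le k}\omega_{Q_j}|Q_j\cap\mathcal N_k| .
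\]
The nodes of $\mathcal N_{k-1}\setminus\mathcal N_k$ are partitioned by the cells $A$ for which $e=(A,Q_k)$ is a link. Each such $A$ is either contained in or disjoint from each $Q_j$ with $j<k$. It follows that
\[
\mu_k=\mu_{k-1}+\sum_{e=(A,Q_k)}(bf'_e-af_e).
\]
By the choice of $D$,
\[
bN_e\delta_e\le\frac{2NK_e(1+\varepsilon q_k)}D\le2Ns(q_k^{-1}+\varepsilon).
\]
There are at most $27$ such links per level. Hence Lemma~\ref{lem:schedule} gives, for all $k$,
\[
\mu_k\le\mu/2+108\zeta N+27Ln(\Delta+1)\le\mu .
\]
Finally, let $e=(A,Q_k)$ be a link. Every cell in the sum defining $f_e$ contains $A\cup Q_k$, and $A\cup Q_k\subset\mathcal N_{k-1}$. Therefore $(a+b)f_e\le\mu_{k-1}\le\mu$, as required.

\subsubsection{Operation of the network}
We send $L$ batches in $2L$ frames. The links of level $k$ handle batch $i$ in frame $i+k-2$. All the hash bits they need were produced in earlier frames.

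Every subblock uses fresh codebooks and Poisson processes. Given the earlier frames, the symbols sent in a frame are therefore independent Gaussians. The interference thus has the distribution assumed in Lemma~\ref{lem:code}. No transmission depends on a decoding decision.

Destination $w$ decodes from fine to coarse levels. To decode a link into $Q_k$, it needs the hashes of the nodes $v\in Q_k$. It knows its own hash. For $v\ne w$, the pair $(v,w)$ belongs to a link of level greater than $k$, which $w$ has already decoded. So all messages are recovered unless one of at most $Ln^3$ applications of Lemma~\ref{lem:code} fails.

Since $K_e\le a$ and $\beta\ge2$, the expected energy of a node in one frame is at most
\[
27N\Gamma\sum_{k\ge2}\ell_k^\beta\le\tfrac38MN .
\]
This energy is a sum of independent exponential variables with means at most $\Gamma$. It therefore exceeds $MN$ with probability at most $e^{-cN}$. A node that would exceed its budget stops transmitting, and we count this as an error.

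Given $t\ge n^{13}$, take $N=\lfloor t/(2LM)\rfloor\ge t^{12/13}$. Each pair exchanges $L\lfloor\mu/(2n)\rfloor\ge c\,tT(n)/n^2$ bits, by Lemma~\ref{lem:schedule}. The average error probability is at most $\exp(-t^{1/3})$, and some realization of the random code does at least as well. \qed

\subsection{Proof of Theorem~\ref{thm:region}}

The outer bound is the argument of \cite{niesen}, which holds for every value of the phases. The cuts around a single node give
\[
\inn_w\le\log\Big(1+\Big(\sum_u|h_{u,w}|\Big)^2\Big),\qquad
\out_u\le\log\Big(1+\sum_v|h_{u,v}|^2\Big).
\]
Both are at most $\log(1+n^{2+\alpha\kappa})$. We turn to the inner bound.

\subsubsection{Arrays}
We first find arrays that see nearly equal gains.

\begin{lemma}\label{lem:array}
There are a partition $V=V_1\cup V_2$ and sets $B_i\subset V\setminus V_i$ with $|B_i|\ge n/288$ for which the following holds. By attenuating the signals they send and receive, the nodes can bring all gains between $V_i$ and $B_i$ to modulus in $[c_1,1]$, where $c_1=(2/9)^{\alpha/2}$.
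\end{lemma}

\begin{IEEEproof}
Take a smallest closed disc that contains at least $n/288$ nodes. Let $z$ be its center and $\varrho>0$ its radius. The concentric disc of radius $4\varrho$ is covered by $144$ discs of radius $\varrho/2$, so it contains fewer than $n/2$ nodes.

Let $B_1$ be the set of nodes within distance $\varrho$ of $z$, and $B_2$ the set of nodes farther than $4\varrho$. Let $V_2$ be the set of nodes within distance $2\varrho$, and $V_1=V\setminus V_2$.

For $u\in V_i$ and $v\in B_i$, let $o$ be the one farther from $z$. Thus $o=u$ if $i=1$, and $o=v$ if $i=2$. Then $r_{u,v}/|o-z|\in[1/2,3/2]$, and hence $|o-z|<3$. It suffices for $o$ to multiply its signals by $(|o-z|/3)^{\alpha/2}$.
\end{IEEEproof}

We work with these attenuated channels, whose noise variances are at most one. Set
\[
\nu=\lfloor T(n)/\log n\rfloor,\qquad J=\lfloor c_2\nu\rfloor,\qquad g=\lfloor n/(576\nu)\rfloor ,
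\]
where $c_2<1$ is a small constant. Fix $2g$ disjoint \emph{subarrays} of $\nu$ nodes in each $B_i$. Let $S\subset V_i$ with $|S|\le J$, and let $H$ be the $\nu\times|S|$ channel matrix from $S$ to a subarray. Call the subarray \emph{good} for $S$ if $H^*H\succeq\frac12c_1^2\nu I$. Goodness for the reverse direction is defined in the same way, using the transposed channel matrix.

The matrix $\mathbb EH^*H$ is diagonal with entries at least $c_1^2\nu$. For a fixed unit vector $x$, the quantity $\|Hx\|^2$ is a sum of $\nu$ independent variables with bounded subexponential norms. Apply Bernstein's inequality on a $1/4$-net of the unit sphere, of size at most $9^{2J}$. For small $c_2$, this shows that a subarray is bad with probability at most $e^{-c\nu}$.

Different subarrays are independent. So more than $g$ of them are bad for $S$ with probability at most $4^ge^{-c\nu g}=e^{-\Omega(n)}$. There are only $e^{o(n)}$ sets $S$, because $J=o(n)$. Except with probability $e^{-\Omega(n)}$, every $S$ therefore has $g$ good subarrays in each direction. We fix phases for which this and Theorem~\ref{thm:all} hold.

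\subsubsection{Using one subarray}
A \emph{unit} consists of $N'$ channel uses with one set $S$, one good subarray, and one processor. The symbols are $2^{\lfloor(\log n)/4\rfloor}$ equally spaced points of $[-1,1]$, so their spacing is at least $2n^{-1/4}$. By the Gilbert--Varshamov bound, there is a code over this alphabet of length $N'$ and relative distance $1/4$ that carries $N'\log(n)/10$ bits.

In an \emph{uplink} unit, each node of $S$ sends a codeword. Each antenna clips the real and imaginary parts of its samples to $[-n,n]$ and quantizes them with step $n^{-2}$. This takes at most $8\log n$ bits per sample. The processor applies $(H^*H)^{-1}H^*$ to the quantized samples. Clipping occurs only if a noise sample exceeds $n/2$. Otherwise, each symbol is recovered up to Gaussian noise of variance at most $2/(c_1^2\nu)=n^{-1+o(1)}$ and an error $O(n^{-2})$.

In a \emph{downlink} unit, let $H$ be the $|S|\times\nu$ channel matrix. The processor encodes one message for each node of $S$. It multiplies every symbol by an independent random sign known to that node. For each resulting vector $\xi$ of symbols, it computes
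\[
x=\tfrac14c_1^2\sqrt\nu\,H^*(HH^*)^{-1}\xi .
\]
Every row of the matrix applied to $\xi$ has squared norm at most $1/4$. Hence $\mathbb E|x_v|^2\le1/4$ and $|x_v|^2\le n$. The processor rounds the real and imaginary parts of $x_v$ toward zero with step $n^{-2}$, and antenna $v$ sends the result. By Hoeffding's inequality, the antenna meets its power constraint except with probability $e^{-cN'/n^2}$. Each node of $S$ receives its own symbol at spacing $n^{1/4-o(1)}$, plus noise of variance at most one and an error $O(1/n)$.

In both directions, a symbol error requires a noise event of probability at most $1/100$. These events are independent over time. Each codeword is therefore decoded correctly except with probability $e^{-cN'}$.

\subsubsection{Scheduling the traffic}
A \emph{round} consists of $g$ units with the same set $S$ and the same processor, using $g$ different good subarrays. In the uplink, each processor gets $n$ rounds for $V_1$ and $n$ rounds for $V_2$. The uplink thus takes $t_0=2n^2gN'$ channel uses. The downlink is organized in the same way.

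Let $\lambda\in\hat\Lambda(n)$ and $t_1=c_2t_0/100$, and give message $(u,W)$ a length of $\lfloor t_1\lambda_{u,W}\rfloor$ bits. Assign each bit to an independent, uniformly chosen processor. By the Chernoff bound, there is an assignment in which every processor has at most $2t_1\out_u/n+n$ bits from each source $u$, and at most $2t_1\inn_w/n+n$ bits for each destination $w$. Fix such an assignment.

A round carries $gN'\log(n)/10$ bits per participating node. For a given processor, source $u$ therefore needs at most
\[
\tfrac25c_2\,n\,\frac{\out_u(\lambda)}{\log n}+2
\]
rounds. This is at most $n$ because $\peak(\lambda)\le\log n$. The sum over $u$ is at most $nJ$ because $\tot(\lambda)\le T(n)$.

List the sources of $V_i$ consecutively with these multiplicities, and deal the list cyclically to the $n$ rounds. Each round then has at most $J$ sources, all distinct. The same argument schedules the destinations. Multicast needs no separate treatment, since a processor sends each of its bits to every node that wants it.

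The scheme has four stages:
\begin{enumerate}
\item the uplink rounds;
\item delivery of the samples from the antennas to the processors;
\item delivery of the precoded samples from the processors to the antennas;
\item the downlink rounds.
\end{enumerate}
An antenna is used at most once per round. Stages 2 and 4 of the data path, that is, the two deliveries, therefore each require at most $16nN'\log n$ bits per ordered pair of nodes. By Theorem~\ref{thm:all}, each delivery takes $O(n^3N'\log(n)/T(n))=O(t_0)$ channel uses. The whole scheme fits into $Ct_0$ channel uses.

Given $t\ge n^{15}$, choose the largest $N'$ with $Ct_0\le t$. Then $N'\ge t^{0.85}$ and $t_1\ge ct$, so the code achieves $c\lambda$. Each delivery lasts $\Theta(t)\ge n^{13}$ channel uses, so Theorem~\ref{thm:all} applies. The errors of the two deliveries and of the $4n^2g$ units, including power violations, have total probability at most $\exp(-t^{1/4})$. Fixing a good realization of the random signs completes the proof. \qed

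\section{Discussion}

\subsection{Channel Knowledge and Delay}

In the scheme for Theorem~\ref{thm:all}, the schedule and the encoders use the phases only through the integer weights $K_e$. The decoders need the gains into their receiving cells. In Theorem~\ref{thm:region}, the choice of subarrays and the downlink precoding also depend on the phases. No node transmits and receives at the same time, so both theorems hold for half-duplex nodes.

We have not optimized the exponents in the block lengths or the value of $n_0$. The decoder of Lemma~\ref{lem:code} is not computationally efficient.

\subsection{Dependence on the Phase Model}

The randomness of the phases enters only through \eqref{eq:weights}, \eqref{eq:incoh}, and the existence of good subarrays. The theorems therefore hold for any deterministic phases with these three properties. Some assumption of this kind is needed, because physical channels may offer fewer spatial degrees of freedom than the model with independent phases \cite{fmm}.

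\subsection{The Remaining Gap}

In our scheme, a typical bit crosses $\Theta(\log n)$ links. Each link carries $\Theta(\log\log n)$ bits per stream and excludes shorter links from the cells it occupies. This accounts for the form of $T(n)$ when $\alpha>2$. It is a property of the scheme and not a converse. Whether constant phases permit linear throughput, or even $n\log n$, remains open. The proof of Theorem~\ref{thm:region} shows that any larger all-to-all throughput, up to $n/\log n$, would enlarge $\hat\Lambda(n)$ correspondingly.

\section{Conclusions}

Time variation of the channel is not needed to come within logarithmic factors of the cut-set bound in a dense wireless network. For every placement, and with polynomial delay, the single-node cut-set bounds are achievable up to a constant factor as long as the total rate is at most of order $n\log\log n/\log n$ (for $\alpha>2$). Only the region beyond this total rate is left undetermined.

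\begin{thebibliography}{99}
\bibitem{niesen} U. Niesen, ``Interference alignment in dense wireless networks,'' arXiv:0912.0868, 2009.
\bibitem{gk} P. Gupta and P. R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
\bibitem{olt} A. \"Ozg\"ur, O. L\'ev\^eque, and D. Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{gxs} J. Ghaderi, L.-L. Xie, and X. Shen, ``Hierarchical cooperation in ad hoc networks: Optimal clustering and achievable throughput,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{hc} S.-N. Hong and G. Caire, ``On the performance of optimized dense device-to-device wireless networks,'' arXiv:1402.1815, 2014.
\bibitem{ngs} U. Niesen, P. Gupta, and D. Shah, ``On capacity scaling in arbitrary wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
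\bibitem{ngs2} U. Niesen, P. Gupta, and D. Shah, ``The balanced unicast and multicast capacity regions of large wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{cj} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{nazer} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{kng} S. Krishnasamy, U. Niesen, and P. Gupta, ``On the scaling of interference alignment under delay and power constraints,'' arXiv:1504.03246, 2015.
\bibitem{gr} L. Greengard and V. Rokhlin, ``A fast algorithm for particle simulations,'' \emph{J. Comput. Phys.}, vol. 73, 1987.
\bibitem{ol} A. \"Ozg\"ur and O. L\'ev\^eque, ``Throughput-delay trade-off for hierarchical cooperation in ad hoc wireless networks,'' arXiv:0802.2013, 2008.
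\bibitem{adt} A. S. Avestimehr, S. N. Diggavi, and D. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{nnc} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{koe} R. Kolte, A. \"Ozg\"ur, and A. El Gamal, ``Capacity approximations for Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{hall} M. M. Halld\'orsson, ``Wireless scheduling with power control,'' arXiv:1010.3427, 2010.
\bibitem{ht} M. M. Halld\'orsson and T. Tonoyan, ``The price of local power control in wireless scheduling,'' arXiv:1502.05279, 2015.
\bibitem{vb} L. G. Valiant and G. J. Brebner, ``Universal schemes for parallel communication,'' in \emph{Proc. ACM STOC}, 1981.
\bibitem{ver} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018.
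\bibitem{le} C. T. Li and A. El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' arXiv:1701.02827, 2017.
\bibitem{la} C. T. Li and V. Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' arXiv:1812.03616, 2018.
\bibitem{fmm} M. Franceschetti, M. D. Migliore, and P. Minero, ``The capacity of wireless networks: Information-theoretic and physical limits,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\end{thebibliography}
\end{document}
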